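\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\wall}[1]{\langle #1\rangle}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

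\title{Smooth quantum homogeneous spaces, cyclic homology, and equivariant quantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a de Rham theorem for the homogeneous spaces of the Drinfeld--Jimbo deformation $G_q$ of a simply connected compact Lie group. Every $G_q$-equivariant quantisation of $K\backslash G$ has a canonical algebra of smooth functions, and the periodic cyclic homology of this algebra is the de Rham cohomology of $K\backslash G$. The case of $G_q$ itself answers a question of Rieffel. As an application, we obtain strict deformation quantisations, defined on all smooth functions, along which periodic cyclic homology is constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact, connected and simply connected Lie group with maximal torus $T$, and let $G_q$, $0<q<1$, be its Drinfeld--Jimbo deformation. Suppose that $G_q$ acts ergodically on a unital $C^*$-algebra $\bar B$. We call the algebraic sum $B$ of the spectral subspaces a \emph{quantum homogeneous space}. Let $B_n$ be the sum of the spectral subspaces whose highest weight has length at most $n$, and put
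\begin{equation}\label{eq:smooth}
B^\infty=\{b\in\bar B:\ \dist(b,B_n)=O(n^{-k})\text{ for every }k\}.
\end{equation}
For $q=1$ we would have $\bar B=C(K\backslash G)$ for a closed subgroup $K$, and \eqref{eq:smooth} would be $C^\infty(K\backslash G)$. For $q<1$ we say that $B$ has \emph{type $K$} if its equivariant modules obey the branching rules of $K\subset G$ (Definition \ref{def:type}). Every $G_q$-equivariant quantisation of $K\backslash G$ has type $K$ (Proposition \ref{prop:type}). Examples are $G_q$ itself, the quantum flag manifolds and the quantum symmetric spaces.

One expects a quantisation of a manifold to retain its de Rham cohomology, in the form of the periodic cyclic homology of a smooth subalgebra. For Rieffel's deformations by actions of $\R^n$ \cite{R1}, this follows from the cyclic Connes--Thom isomorphism of Elliott, Natsume and Nest \cite{ENN}. Chakraborty, Tang and Yao \cite{CTY} extended that invariance to crossed products by finite groups. See \cite{Yam,Yas} for related deformations, and \cite{Lie} for crossed products by other Lie groups. All these results start from an action or a coaction of a classical group.

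The deformation $G_q$ does not arise in this way, and Rieffel singled it out as the test case. In \cite[Question 19]{R2} he asked whether $C(SU_q(n))$ has a dense $*$-subalgebra which
\begin{enumerate}
\item is closed under holomorphic functional calculus,
\item has the de Rham cohomology of $SU(n)$ as its periodic cyclic homology, and
\item is carried by the comultiplication into a smooth tensor square.
\end{enumerate}
He proposed this as the condition for calling $SU_q(n)$ a quantum \emph{Lie} group.

The closest earlier results are the following. Feng and Tsygan \cite{FT} studied the cyclic homology of quantum groups with a formal parameter. Masuda, Nakagami and Watanabe \cite{MNW} computed it for the polynomial algebras of $SU_q(2)$ and the Podle\'s spheres. Connes \cite{Co} introduced a smooth algebra for $SU_q(2)$, which is a Toeplitz type extension and is therefore accessible to excision. In $K$-theory, independence of $q$ was proved by Nagy \cite{Na} for $SU_q(n)$, and by Neshveyev and Tuset \cite{NT2} for quotients of $G$ by Poisson--Lie subgroups. We know of no earlier de Rham theorem for a smooth algebra of $G_q$ in higher rank.

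Our main result treats all homogeneous spaces at once, and includes finite group actions in the spirit of \cite{CTY}. Cohomology has complex coefficients and is graded by parity.

\begin{theorem}[Theorem \ref{thm:derham}]\label{thm:A}
Let $K\subset G$ be any closed subgroup, let $X=K\backslash G$, and let $B$ be a quantum homogeneous space of $G_q$ of type $K$. Then $B^\infty$ is a nuclear Fr\'echet algebra, closed under holomorphic functional calculus in $\bar B$, and
\[
\HP_\bullet(B^\infty)\cong H^\bullet_{\mathrm{dR}}(X).
\]
More generally, $\HP_\bullet(B^\infty\rtimes F)\cong\bigoplus_{t\in F}H^\bullet_{\mathrm{dR}}(X^t)$ for every finite subgroup $F\subset T$.
\end{theorem}

We write $C^\infty(G_q)$ for $B^\infty$ when $\bar B=C(G_q)$.

\begin{theorem}[Corollary \ref{cor:rieffel}]\label{thm:B}
For every $G$ and every $0<q<1$, the algebra $C^\infty(G_q)$ has Rieffel's three properties. Moreover, the Chern character $K_\bullet(C(G_q))\otimes\C\to\HP_\bullet(C^\infty(G_q))$ is an isomorphism.
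\end{theorem}

Properties (1) and (3) are elementary consequences of \eqref{eq:smooth}; compare \cite{AL}, and see \cite{BVZ} for related Schwartz algebras. The substance is property (2). The Connes--Thom isomorphism reduces it to the following statement, which fails at $q=1$.

\begin{theorem}[Theorem \ref{thm:HH}]\label{thm:C}
If $B$ has type $K$, the Hochschild homology of the smooth crossed product $B^\infty\rtimes T$ vanishes in positive degrees. In degree zero it is $C^\infty(K)^K\otimes_{R(G)}R(T)$.
\end{theorem}

The proof uses Toeplitz operators on the irreducible modules $V_\lambda$. For $q<1$ the errors in their symbol calculus are exponentially small in $\lambda$, while all dimensions grow polynomially. This lets us pass homological identities from finite dimensional $C^*$-algebras to $B^\infty\rtimes T$. No classification of the representations of $B$ is needed.

Several ingredients have precedents. Berezin transforms on quantum flag manifolds appear in \cite{INT,To}. Lemma \ref{lem:tensor} is an asymptotic counterpart of the difference equations for traces of intertwiners in \cite{EV}. Proposition \ref{prop:diagonal} is an elementary quantitative analogue of the amenability of nuclear $C^*$-algebras \cite{Ha}. The reduction to $T$ follows the pattern of Hodgkin's K\"unneth theorem \cite{Ho}.

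Section \ref{sec:prelim} contains the background, and Section \ref{sec:toeplitz} the Toeplitz calculus. Theorems \ref{thm:A}--\ref{thm:C} are proved in Section \ref{sec:derham}. Section \ref{sec:quant} gives the application to strict deformation quantisation, with examples. Three lemmas on smooth completions are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Smooth completions}
A \emph{filtered space} is a normed space $E$ which is an increasing union of subspaces $E_n$, $n\ge0$, whose dimensions are bounded by a polynomial in $n$. Let $E^\infty$ consist of the $x$ in the completion of $E$ with $\dist(x,E_n)=O(n^{-\infty})$, that is, $O(n^{-k})$ for all $k$. It is a Fr\'echet space with norms
\[
\|x\|_k=\inf\Big\{\sum(1+n)^k\|x_n\|:\ x=\sum x_n,\ x_n\in E_n\Big\}.
\]
A linear map $E\to E'$ is \emph{tempered} if, for some $C$ and all $n\ge2$, it maps $E_n$ to $E'_{n^C}$ with norm at most $n^C$. It then extends continuously to $E^\infty\to E'^\infty$. We give $E\otimes E'$ the projective norm and the filtration $E_n\otimes E'_n$. On these subspaces all reasonable cross norms agree up to a polynomial factor.

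\begin{lemma}\label{lem:basis}
Put $n_j=2^{2^j}$. A filtered space $E$ has a basis of vectors of norm at most $1$, containing a basis of every $E_{n_j}$, in which the coordinates of $x\in E_{n_j}$ are bounded by $n_j^C\|x\|$. Here $C$ depends only on the dimensions of the $E_n$. If the norm depends continuously on a real parameter, the basis can be chosen to do so. Moreover, $E^\infty$ is nuclear and $(E\otimes E')^\infty=E^\infty\hot E'^\infty$.
\end{lemma}

\begin{lemma}\label{lem:calculus}
Let $E$ be a filtered dense $*$-subalgebra of a unital $C^*$-algebra, with $1\in E_0$, $E_n^*=E_n$ and $E_nE_m\subset E_{n+m}$. Then the norms $\|\cdot\|_k$ are submultiplicative, and $E^\infty$ is closed under holomorphic functional calculus.
\end{lemma}

\begin{lemma}\label{lem:exact}
Let $\partial:E'\to E$ be tempered, and let $\partial'$ be a continuous linear map from $E^\infty$ to a normed space with $\partial'\partial=0$. Suppose that for all large $n$ and all $c\in E_n$ there is $x\in E'_{n^C}$ with
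\[
\|x\|\le n^C\|c\|,\qquad \|c-\partial x\|\le n^C\|\partial'c\|+\vartheta_n\|c\|,
\]
where $\vartheta_n=O(n^{-\infty})$. Then $\ker\partial'=\partial(E'^\infty)$.
\end{lemma}

\subsection{Quantum groups}
Our references are \cite{KS,NT3}. Let $P$ be the weight lattice, with the invariant inner product for which the short roots of each simple factor have square length $2$. Write $\OO=\OO(G_q)$ for the Hopf $*$-algebra of matrix coefficients, $\epsilon$ for its counit and $h$ for its Haar state.

In a finite dimensional unitary module $V$ we choose an orthonormal basis $e_i$ of vectors of weights $\eta_i$. The coefficient matrix $u=(u_{ij})$ is unitary and $\Delta u_{ij}=\sum_k u_{ik}\otimes u_{kj}$. The coefficients of $V\otimes V'$ are $u_{ij}u'_{kl}$. We say that $u_{ij}$ has \emph{weight} $\eta_j$. In the irreducible module $V_\lambda$, with matrix $u^\lambda$, the highest weight vector is $e_0=v_\lambda$.

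Coefficients of inequivalent irreducible modules are orthogonal. Replacing the positive roots by their negatives if necessary, we have for irreducible $V$
\begin{equation}\label{eq:orth}
h(u_{ij}u_{kl}^*)=\delta_{ik}\delta_{jl}\frac{\omega_j}{\sum_m\omega_m},\qquad
\sum_i\omega_iu_{ij}u_{ij}^*=\omega_j,\qquad \omega_j=q^{-2(\rho,\eta_j)},
\end{equation}
where $\rho$ is half the sum of the positive roots. The quantum dimension formula gives
\begin{equation}\label{eq:c}
c_\lambda:=h\big(u^\lambda_{i0}(u^\lambda_{i0})^*\big)=\prod_{\alpha>0}\frac{1-q^{2(\rho,\alpha)}}{1-q^{2(\lambda+\rho,\alpha)}}.
\end{equation}

We need two more standard facts. First, $\OO$ is generated as a $*$-algebra by the $u^\varpi_{i0}$, with $\varpi$ a fundamental weight. Second, put $\Omega(\eta)=(\eta,\eta+2\rho)$. One of the two braidings $\check R:V_\lambda\otimes V_\nu\to V_\nu\otimes V_\lambda$ satisfies
\begin{equation}\label{eq:braid}
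\begin{split}
\check R(v_\lambda\otimes e_j)&=q^{\pm(\lambda,\eta_j)}e_j\otimes v_\lambda,\\
\check R^*\check R&=q^{\pm(\Omega(\kappa)-\Omega(\lambda)-\Omega(\nu))}\quad\text{on the $V_\kappa$-isotypic component},
\end{split}
\end{equation}
with the same sign in both lines.

\subsection{Quantum homogeneous spaces}
Let $B$ be a quantum homogeneous space, with coaction $\Delta_B:B\to B\otimes\OO$. Restriction to $T$ grades $B$ by weights. For modules $V,V'$ with matrices $u,u'$ put
\begin{equation}\label{eq:mor}
\Mor_B(V,V')=\Big\{y\in B\otimes\Hom(V,V'):\ \Delta_B(y_{ij})=\sum_{k,l}y_{kl}\otimes (u'_{ki})^*u_{lj}\Big\},
\end{equation}
and $\End_B(V)=\Mor_B(V,V)$. The entry $y_{ij}$ has weight $\eta_j-\eta'_i$. These spaces are finite dimensional, contain the scalar intertwiners, and form a $C^*$-category. Its idempotent completion is the semisimple category of finitely generated equivariant Hilbert modules \cite{DY}. The maps $y\mapsto1_U\otimes y\in\Mor_B(U\otimes V,U\otimes V')$ make its Grothendieck group a module over the representation ring of $G$. For $q=1$ and $B=\OO(K\backslash G)$ we have $\Mor_B=\Hom_K$.

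\begin{definition}\label{def:type}
$B$ has \emph{type $K$} if there is a bijection between the classes of simple objects and the dual $\widehat K$, which preserves the trivial object and is compatible with the action of the representation ring of $G$.
\end{definition}

In this case $\dim\Mor_B(V,V')=\dim\Hom_K(V,V')$. Hence $V_\lambda$ has multiplicity $\dim V_\lambda^K$ in $B$, and $B$ is a filtered space. The algebra $\End_B(V)$ is a sum of matrix algebras indexed by the $\sigma\in\widehat K$ that occur in $V$. Using their traces, put $[y]=\sum_\sigma\operatorname{tr}_\sigma(y)\,\sigma$. Then
\begin{equation}\label{eq:class}
[yy']=[y'y],\qquad [1_U\otimes y]=\chi_U[y],
\end{equation}
where $\chi_U$ is the classical character of $U$.

\subsection{Notations}
Hochschild and cyclic homology of Fr\'echet algebras are formed with the completed projective tensor product $\hot$. We also use the following conventions.
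\begin{itemize}
\item $C$ is a constant that may change from line to line.
\item $\wall{\lambda}$ is the minimum of $(\lambda,\alpha)$ over the simple roots $\alpha$.
\item $R(G)$, $R(T)$ and $R(K)$ are the complexified representation rings.
\item $I:R(T)\to R(G)$ is the $R(G)$-linear map given by Weyl's character formula. Thus $I(e^\lambda)=\chi_{V_\lambda}$ for dominant $\lambda$. In general $I(e^\lambda)$ is zero or $\pm\chi_{V_\kappa}$ with $|\kappa|\le|\lambda|+C$.
\item $R(T)$ is free over $R(G)$, and the pairing $I(ff')$ is perfect \cite{St,KL}. We fix dual bases $\zeta_j$ and $\zeta^j$, so that
\begin{equation}\label{eq:dual}
f=\sum_jI(f\zeta_j)\zeta^j=\sum_jI(f\zeta^j)\zeta_j,\qquad f\in R(T).
\end{equation}
\end{itemize}

\section{Toeplitz operators on $G_q$}\label{sec:toeplitz}

Let $\OO$ act by left multiplication on $L^2(G_q)$, with inner product $h(a^*b)$. By \eqref{eq:orth}, the map
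\[
J_\lambda:V_\lambda\to L^2(G_q),\qquad e_i\mapsto c_\lambda^{-1/2}(u^\lambda_{i0})^*,
\]
is an isometry. For $f\in\OO$ define $\psi_{\lambda\mu}(f)=J_\lambda^*fJ_\mu$. This operator vanishes on homogeneous $f$ unless $f$ has weight $\mu-\lambda$. We abbreviate $\psi_{\lambda\lambda}$ to $\psi_\lambda$.

\begin{lemma}\label{lem:toeplitz}
There is $C$ such that for $n\ge1$, $\wall\lambda\ge Cn$ and $f\in\OO_n$ of weight $\mu-\lambda$,
\begin{align}
\|fJ_\mu-J_\lambda\psi_{\lambda\mu}(f)\|&\le C^nq^{\wall\lambda}\|f\|,\label{eq:inv}\\
\|\psi_{\lambda\mu}(f)v_\mu-\epsilon(f)v_\lambda\|&\le C^nq^{\wall\lambda}\|f\|.\label{eq:top}
\end{align}
In particular $\psi$ is multiplicative up to errors of this size.
\end{lemma}

\begin{proof}
Fix a fundamental weight $\varpi$. Put $s_l=(u^\varpi_{l0})^*$ and $S_l=\psi_{\lambda+\varpi,\lambda}(s_l)$. Let $\pi:V_\lambda\otimes V_\varpi\to V_{\lambda+\varpi}$ be the coisometric intertwiner that matches the highest weight vectors. The product formula for matrix coefficients gives
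\[
s_lJ_\lambda=J_{\lambda+\varpi}S_l,\qquad S_l\xi=\gamma\,\pi(\xi\otimes e_l),\qquad \gamma^2=\frac{c_{\lambda+\varpi}}{c_\lambda}.
\]
By \eqref{eq:c}, $\gamma^2=1-O(q^{2\wall\lambda})$. From $\pi\pi^*=1$ and \eqref{eq:orth} we obtain
\begin{equation}\label{eq:SS}
\sum_lS_lS_l^*=\gamma^2,\qquad \sum_l\frac{\omega_l}{\omega_0}S_l^*S_l=1.
\end{equation}
Since $\sum_ls_ls_l^*=1$, the first identity implies
\[
\sum_l\|(s_l^*J_{\lambda+\varpi}-J_\lambda S_l^*)\xi\|^2=(1-\gamma^2)\|\xi\|^2.
\]
This proves \eqref{eq:inv} for $s_l$ and $s_l^*$. Next, $S_l^*v_{\lambda+\varpi}=\gamma\delta_{l0}v_\lambda$ and $S_0v_\lambda=\gamma v_{\lambda+\varpi}$. The second identity in \eqref{eq:SS} then gives $\|S_lv_\lambda\|^2=O(1-\gamma^2)$ for $l\ne0$. As $\epsilon(s_l)=\delta_{l0}$, this proves \eqref{eq:top} for $s_l$ and $s_l^*$.

These generators are contractions. By telescoping, both errors for a word of length $k$ are at most $Ckq^{\wall\lambda-Ck}$. Now let $f\in\OO_n$. By \eqref{eq:orth}, its coordinates in the basis $u^\kappa_{ij}$ are at most $C^n\|f\|$. Each $V_\kappa$ that occurs embeds isometrically in a tensor product of at most $Cn$ fundamental modules, whose coefficients are fixed polynomials in the generators. So $f$ is a combination of words of length at most $Cn$, with coefficients of total modulus at most $C^n\|f\|$. We may keep only the words of weight $\mu-\lambda$, and the lemma follows.
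\end{proof}

We also need a qualitative version of \eqref{eq:top} below the highest weight. We say that the vectors of weight $\lambda-\beta$ in $V_\lambda$ have \emph{depth} $\beta$.

\begin{lemma}\label{lem:depth}
Fix $\beta$, and fix $f\in\OO$ of weight zero. As $\wall\lambda\to\infty$, the restriction of $\psi_\lambda(f)-\epsilon(f)$ to depth $\beta$ tends to zero in norm.
\end{lemma}

\begin{proof}
The operator $S_0$ preserves depth, and $S_l$ strictly increases it for $l\neq0$. We show by induction on the height of $\beta$ that, in depth $\beta$, $S_0$ is asymptotically unitary and $S_l,S_l^*\to0$ for $l\ne0$.

The induction hypothesis gives $S_l^*\to0$ in depth $\beta$. Hence $S_0S_0^*\to1$ there, by \eqref{eq:SS}. For large $\wall\lambda$ the depth $\beta$ subspaces of $V_\lambda$ and $V_{\lambda+\varpi}$ have equal dimension, so $S_0^*S_0\to1$ as well. The second identity in \eqref{eq:SS} now gives $S_l\to0$.

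By multiplicativity, every word that contains some $s_l$ or $s_l^*$ with $l\ne0$ tends to zero in depth $\beta$. The elements $s_0$ for the different fundamental weights commute. Therefore a word of weight zero in them and their adjoints tends to the identity.
\end{proof}

\begin{lemma}\label{lem:tensor}
Fix an irreducible module $V$, with weights $\eta_j$ and matrix $u$. For large $\wall\lambda$ the following hold, with constants depending on $V$.
\begin{enumerate}
\item The blocks $\psi_{\lambda,\lambda+\eta_j}(u_{lj})$ form an intertwiner $Y:\bigoplus_jV_{\lambda+\eta_j}\to V_\lambda\otimes V$, which is unitary up to $O(q^{\wall\lambda})$.
\item There is an invertible intertwiner $Z:\bigoplus_jV_{\lambda+\eta_j}\to V\otimes V_\lambda$ with $\|Z^{\pm1}\|\le C$ such that, for $f\in\OO_n$ of weight zero and $\wall\lambda\ge Cn$,
\[
\Big\|Z^{-1}\big(1\otimes\psi_\lambda(f)\big)Z-\bigoplus_j\psi_{\lambda+\eta_j}(f)\Big\|\le C^nq^{\wall\lambda}\|f\|.
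\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\lambda+\eta_j$. The restriction $Y_j$ of $Y$ to the $j$-th summand has entries
\[
(c_\lambda c_\kappa)^{-1/2}h\big(u^\lambda_{i0}u_{lj}(u^\kappa_{k0})^*\big).
\]
Decompose $V_\lambda\otimes V$ and apply \eqref{eq:orth}. This shows that $Y_j$ is the intertwiner sending $v_\kappa$ to $(c_\kappa/c_\lambda)^{1/2}$ times the $V_\kappa$-isotypic part of $v_\lambda\otimes e_j$. Since $u$ is unitary, Lemma \ref{lem:toeplitz} gives (1).

Define $Z_j$ in the same way, with the entries
\[
(c_\lambda c_\kappa)^{-1/2}h\big(u_{lj}u^\lambda_{i0}(u^\kappa_{k0})^*\big).
\]
It is the intertwiner associated with $e_j\otimes v_\lambda$. Let $\nu$ be the highest weight of $V$, and let $\Sigma$ be the unitary part of $\check R$. By \eqref{eq:braid},
\[
Z_j=q^{\mp(\lambda,\eta_j)}\check RY_j=q^{\pm(\Omega(\eta_j)-\Omega(\nu))/2}\,\Sigma Y_j.
\]
The last scalar does not depend on $\lambda$, so $Z$ and $Z^{-1}$ are uniformly bounded.

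The $(l,j)$ block of $Z$ equals $J_\lambda^*A^*J_\kappa$, where $A$ is right multiplication by $u_{lj}^*$. The operator $A$ is bounded on $L^2(G_q)$, and $A^*$ commutes with left multiplications. Applying \eqref{eq:inv} to $f^*$ and to $f$, we see that both $\psi_\lambda(f)J_\lambda^*A^*J_\kappa$ and $J_\lambda^*A^*J_\kappa\psi_\kappa(f)$ are within $C^nq^{\wall\lambda}\|f\|$ of $J_\lambda^*fA^*J_\kappa$. This proves (2).
\end{proof}

For $b\in B$ put $\psi_{\lambda\mu}(b)=(\id\otimes\psi_{\lambda\mu})\Delta_B(b)$. Invariance of $h$ shows that $y=\psi_{\lambda\mu}(b)$ satisfies $u^\lambda\Delta_B(y)(u^\mu)^*=y\otimes1$. Thus
\[
\psi_{\lambda\mu}(b)\in\Mor_B(V_\mu,V_\lambda).
\]
The completely bounded norm of a linear map on a subspace of $\OO_n$ is at most $\dim\OO_n$ times its norm. Hence \emph{the three lemmas also hold for $b\in B_n$ in place of $f$}, with $\Delta_B(b)$ acting in \eqref{eq:inv} and with $\epsilon(f)$ replaced by $(\id\otimes\epsilon)\Delta_B(b)=b$.

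\section{The de Rham theorem}\label{sec:derham}

In this section $B$ has type $K$. Let $D$ be the algebra of finite matrices $a=\sum_{\mu,\nu\in P}a_{\mu\nu}E_{\mu\nu}$, where $a_{\mu\nu}\in B$ has weight $\nu-\mu$, with the $C^*$-norm. Let $D_n$ consist of the matrices with entries in $B_n$ and $|\mu|,|\nu|\le n$. Fourier series identify $D^\infty$ with the convolution algebra $B^\infty\rtimes T=C^\infty(T,B^\infty)$. The ring $R(T)$ acts on $D$ by
\[
e^\eta\cdot bE_{\mu\nu}=bE_{\mu+\eta,\nu+\eta}.
\]

For $\sigma\in\widehat K$ let $|\sigma|$ be the least $|\kappa|$ such that $\sigma$ occurs in $V_\kappa$. Filter $R(K)$ by $|\sigma|$, and give $\sum z_\sigma\sigma$ the norm $\sum|z_\sigma|\dim\sigma$. Then $\|[y]\|\le\dim V\,\|y\|$ for $y\in\End_B(V)$.

The completion $R(K)^\infty$ is the space $C^\infty(K)^K$ of smooth class functions. Indeed, the Casimir eigenvalue of $\sigma$ is bounded by a polynomial in $|\sigma|$. For the converse, extend the character of $\sigma$ to $G$, with derivatives polynomially bounded in that eigenvalue. A Peter--Weyl truncation of polynomial degree approximates the extension within $1/2$, so its restriction to $K$ is not orthogonal to the character.

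Put
\[
M=R(K)\otimes_{R(G)}R(T)=\bigoplus_jR(K)\otimes\zeta^j,
\]
filtered and normed as a direct sum. By \eqref{eq:dual}, multiplication by $e^\lambda$ on $M$ has norm polynomial in $|\lambda|$, and raises the filtration degree by at most $|\lambda|+C$. Let $\partial$ be the Hochschild boundary.

\begin{theorem}\label{thm:HH}
There is a continuous $R(T)$-linear map $\Tr:D^\infty\to M^\infty$ such that
\[
\cdots\xrightarrow{\ \partial\ }D^\infty\hot D^\infty\hot D^\infty\xrightarrow{\ \partial\ }D^\infty\hot D^\infty\xrightarrow{\ \partial\ }D^\infty\xrightarrow{\ \Tr\ }M^\infty\longrightarrow0
\]
is exact. Consequently $\HP_0(D^\infty)=M^\infty$ and $\HP_1(D^\infty)=0$.
\end{theorem}

In the proof, $n$ is large, $\lambda=N\rho$ with an integer $N\ge n^2$, and $a,a'$ lie in the unit ball of $D_n$. We write $x\approx x'$ if
\[
\|x-x'\|\le N^CC^nq^N,
\]
with $C$ independent of these data. Such bounds survive multiplication by powers of $N$ and summation over all larger $N$. For $N=n^2$ they are $O(n^{-\infty})$.

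\subsection{An approximate diagonal}
Put $1_n=\sum_{|\mu|\le n}E_{\mu\mu}$.

\begin{proposition}\label{prop:diagonal}
There is $m=\sum m'\otimes m''\in(D\otimes D)_{N^C}$ such that $\|m\|\le N^C$, $\sum m'm''\approx1_n$, and $am\approx ma$ for all $a$.
\end{proposition}

\begin{proof}
The $C^*$-algebra $A=\End_B\big(\bigoplus_{|\mu|\le n}V_{\lambda+\mu}\big)$ has dimension $d\le N^C$. Compression to the highest weight vectors is a completely positive map $\phi:A\to1_nD_{CN}1_n$ with $\phi(1)=1_n$. Put $\Psi(a)=\big(\psi_{\lambda+\mu,\lambda+\nu}(a_{\mu\nu})\big)\in A$. By \eqref{eq:top}, applied to the entries of $a$ and $a^*$,
\[
\phi(y\Psi(a))\approx\phi(y)a,\qquad\phi(\Psi(a)y)\approx a\phi(y)
\]
uniformly for $y$ in the unit ball of $A$.

Let $dw$ be the Haar probability measure on the unitary group of $A$. The tensor $\int w\otimes w^*\,dw$ commutes with $A$. Therefore
\[
m_0=\int\phi(w)\otimes\phi(w^*)\,dw
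\]
satisfies $am_0\approx m_0a$. Its product $z=\int\phi(w)\phi(w)^*\,dw$ satisfies $az\approx za$ and $z\le1_n$.

We claim that $z\ge d^{-1}1_n$. Write $A=\bigoplus_k M_{d_k}(\C)$ and $g(w)=\sum_kd_k\operatorname{tr}(w_k)$. Schur orthogonality gives $\int g(w)w^*\,dw=1$ and $\int|g|^2\,dw=d$. For a vector $\xi=1_n\xi$ in a faithful representation, the Cauchy--Schwarz inequality yields
\[
\|\xi\|^2=\Big\|\int g(w)\phi(w)^*\xi\,dw\Big\|^2\le d\,\langle\xi,z\xi\rangle,
\]
which is the claim.

Put $z'=1_n+\sum_{0<k<dN^2}(1_n-z)^k$. Then $z'\in D_{N^C}$, $\|z'\|\le d$, $az'\approx z'a$, and $\|z'z-1_n\|\le e^{-N^2}$. We take $m=z'm_0$.
\end{proof}

\subsection{A trace}
For $y\in\End_B(V)$ put $\res(y)=\sum_iy_{ii}E_{\eta_i\eta_i}\in D$. This element is unchanged if $y$ is conjugated by a scalar intertwiner, and
\begin{equation}\label{eq:res}
\res(1_U\otimes y)=\chi_U\cdot\res(y).
\end{equation}
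Define $\tau:D\to R(K)$ and $\theta:D\to D$ by the following sums over dominant $\mu$:
\[
\tau(a)=\sum_\mu[\psi_\mu(a_{\mu\mu})],\qquad\theta(a)=\sum_\mu\res\big(\psi_\mu(a_{\mu\mu})\big).
\]
Then put
\[
\Tr_\lambda(a)=\sum_j\tau(e^\lambda\zeta_j\cdot a)\otimes e^{-\lambda}\zeta^j\in M,\qquad
\Gamma_\lambda(a)=\sum_je^{-\lambda}\zeta^j\cdot\theta(e^\lambda\zeta_j\cdot a)\in D.
\]
Both have filtration degree at most $CN$ and norm at most $N^C$.

\begin{lemma}\label{lem:trace}
The limit $\Tr(a)=\lim_{N\to\infty}\Tr_\lambda(a)$ exists in $M^\infty$, and extends to a continuous $R(T)$-linear trace on $D^\infty$. Moreover,
\[
\Tr_\lambda(a)\approx\Tr(a),\qquad\Gamma_\lambda(a)\approx\sum_\mu a_{\mu\mu}E_{\mu\mu}.
\]
\end{lemma}

\begin{proof}
For fixed $\chi\in R(G)$, Lemma \ref{lem:tensor}(2), \eqref{eq:class} and \eqref{eq:res} give
\[
\tau(\chi e^\lambda\cdot a)\approx\chi\,\tau(e^\lambda\cdot a),\qquad\theta(\chi e^\lambda\cdot a)\approx\chi\cdot\theta(e^\lambda\cdot a).
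\]
Fix $\eta\in P$ and put $\chi_{jk}=I(e^\eta\zeta_j\zeta^k)$. By \eqref{eq:dual}, $e^\eta\zeta_j=\sum_k\chi_{jk}\zeta_k$ and $\sum_j\chi_{jk}\zeta^j=e^\eta\zeta^k$. Hence
\begin{equation}\label{eq:shift}
\Tr_{\lambda+\eta}(a)\approx\sum_{j,k}\tau(e^\lambda\zeta_k\cdot a)\otimes\chi_{jk}e^{-\lambda-\eta}\zeta^j=\Tr_\lambda(a).
\end{equation}
In the same way $\Gamma_{\lambda+\eta}(a)\approx\Gamma_\lambda(a)$.

Taking $\eta=\rho$ and summing, we see that both sequences converge at the stated rate, in every norm $\|\cdot\|_k$. Comparison with the term $N=n^2$ bounds each $\|\Tr(a)\|_k$ by a power of $n$. So $\Tr$ extends continuously to $D^\infty$. It is $R(T)$-linear by \eqref{eq:shift}, because $\Tr_\lambda(e^\eta\cdot a)=e^\eta\Tr_{\lambda+\eta}(a)$. With $\Psi$ as above, Lemma \ref{lem:toeplitz} and \eqref{eq:class} give
\[
\tau(e^\lambda\cdot aa')\approx[\Psi(a)\Psi(a')]=[\Psi(a')\Psi(a)]\approx\tau(e^\lambda\cdot a'a).
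\]
Thus $\Tr$ is a trace.

It remains to identify the limit of $\Gamma_\lambda(a)$, and we can do this entry by entry for fixed $a=bE_{\mu\mu}$. A given entry of $\Gamma_\lambda(a)$ is a fixed linear combination of partial traces of the operators $\psi_\kappa(b)$ over weight spaces of bounded depth, with $\kappa-\lambda$ bounded. By Lemma \ref{lem:depth}, its limit does not change if $\psi_\kappa(b)$ is replaced by $b\otimes1$. After this replacement $\Gamma_\lambda(a)$ becomes
\[
\sum_je^{-\lambda}\zeta^jI(e^{\lambda+\mu}\zeta_j)\cdot bE_{00}=e^\mu\cdot bE_{00}=a.\qedhere
\]
\end{proof}

For each $\sigma\in\widehat K$ choose a minimal projection $p_\sigma\in\End_B(V_\kappa)$ with $[p_\sigma]=\sigma$ and $|\kappa|=|\sigma|$. Define a tempered map $\Theta:M\to D$ by
\[
\Theta(\sigma\otimes\zeta^j)=\zeta^j\cdot\res(p_\sigma).
\]

\begin{lemma}\label{lem:section}
$\Tr\circ\,\Theta=\id$ on $M^\infty$.
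\end{lemma}

\begin{proof}
Fix an irreducible module $V$ and $y\in\End_B(V)$. By \eqref{eq:mor} and Lemma \ref{lem:toeplitz}, the block matrix $\big(\psi_{\lambda+\eta_i,\lambda+\eta_j}(y_{ij})\big)$ is $\approx Y^*(1\otimes y)Y$, with $Y$ as in Lemma \ref{lem:tensor}(1). Taking classes gives $\tau(e^\lambda\cdot\res(y))\approx I(e^\lambda)[y]$. By \eqref{eq:dual} it follows that $\Tr(\res(y))=[y]\otimes1$. Now use $R(T)$-linearity and continuity.
\end{proof}

For $x,x'\in D$, write $x\equiv x'$ if $x-x'$ is the boundary of an element of $(D\otimes D)_{N^C}$ of norm at most $N^C$.

\begin{lemma}\label{lem:commutators}
$\Gamma_\lambda(a)\equiv\Theta(\Tr_\lambda(a))$.
\end{lemma}

\begin{proof}
All modules in this proof have dimension at most $N^C$ and highest weights of length at most $CN$. For contractions $y\in\Mor_B(V',V)$ and $y'\in\Mor_B(V,V')$,
\[
\res(yy')-\res(y'y)=\partial\sum_{i,k}y_{ik}E_{\eta_i\eta'_k}\otimes y'_{ki}E_{\eta'_k\eta_i},
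\]
so $\res(yy')\equiv\res(y'y)$.

Let $y\in\End_B(V)$ be a contraction. Write $1_V=\sum_iw_iw_i^*$ with at most $\dim V$ partial isometries, where $w_i^*w_i=p_{\sigma_i}$. Then
\begin{equation}\label{eq:reduce}
\res(y)\equiv\sum_i\res(w_i^*yw_i)=\sum_\sigma\operatorname{tr}_\sigma(y)\res(p_\sigma).
\end{equation}
For $|\eta|\le CN$ expand $e^\eta=\sum_jI(e^\eta\zeta_j)\zeta^j$. Each coefficient is a bounded combination of boundedly many irreducible characters $\chi_U$. Using \eqref{eq:res}, then \eqref{eq:reduce} for $1_U\otimes y$, and then \eqref{eq:class}, we get
\[
e^\eta\cdot\res(y)\equiv\Theta([y]\otimes e^\eta).
\]
Sum this over the polynomially many terms of $\Gamma_\lambda(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HH}]
Take $N=n^2$. By Lemma \ref{lem:basis} the chain spaces are the completions $(D^{\otimes(k+1)})^\infty$, so we may apply Lemma \ref{lem:exact}.

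With $m$ from Proposition \ref{prop:diagonal}, put
\[
H(a_0\otimes\cdots\otimes a_k)=\sum a_0m'\otimes m''\otimes a_1\otimes\cdots\otimes a_k.
\]
For $k\ge1$, the operator $\partial H+H\partial$ sends $a_0\otimes\cdots\otimes a_k$ to
\[
\sum a_0m'm''\otimes a_1\otimes\cdots\otimes a_k+a_0(a_1m-ma_1)\otimes a_2\otimes\cdots\otimes a_k.
\]
Thus $c-\partial Hc\approx H\partial c$ for $c$ in the unit ball of $D_n^{\otimes(k+1)}$. This gives exactness in positive degrees.

In degree zero, $bE_{\mu\nu}=\partial(E_{\mu\mu}\otimes bE_{\mu\nu})$ for $\mu\ne\nu$. Lemmas \ref{lem:trace} and \ref{lem:commutators} therefore give
\[
a\equiv\sum_\mu a_{\mu\mu}E_{\mu\mu}\approx\Gamma_\lambda(a)\equiv\Theta(\Tr_\lambda(a)).
\]
The last term has norm at most $n^C\|\Tr(a)\|+O(n^{-\infty})$. This gives exactness at $D^\infty$. The map $\Tr$ is onto by Lemma \ref{lem:section}.

Finally, the tempered map $a_0\otimes\cdots\mapsto\sum_\mu E_{\mu\mu}\otimes E_{\mu\mu}a_0\otimes\cdots$ contracts the bar complex. So $D^\infty$ is H-unital, and the complex above computes its Hochschild homology. Hence $\Tr$ is a quasi-isomorphism from the mixed complex of $D^\infty$ to $M^\infty$, placed in degree zero.
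\end{proof}

\subsection{Proof of the de Rham theorem}
We use two results on Fr\'echet algebras with submultiplicative seminorms. Periodic cyclic homology is diffotopy invariant and satisfies excision for linearly split extensions \cite{Cu}. For a smooth isometric action of $\R^r$, the Schwartz crossed product satisfies $\HP_{\bullet+r}(\mathcal A\rtimes\R^r)\cong\HP_\bullet(\mathcal A)$ \cite{ENN}. Both results are compatible with the Chern character.

\begin{theorem}\label{thm:derham}
Let $B$ have type $K$, and put $X=K\backslash G$. Then $B^\infty$ is nuclear and closed under holomorphic functional calculus. For every finite subgroup $F\subset T$,
\[
\HP_\bullet(B^\infty\rtimes F)\cong\bigoplus_{t\in F}H^\bullet_{\mathrm{dR}}(X^t).
\]
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{lem:basis} and \ref{lem:calculus}.

Let $\mathfrak t\cong\R^r$ be the Lie algebra of $T$, and let $P_F$ be the kernel of the surjection $P\to\widehat F$. After Fourier transformation, an element of $(B^\infty\rtimes F)\rtimes\mathfrak t$ is a Schwartz function $g:\widehat F\times\mathfrak t^*\to B^\infty$. In terms of weight components, the product is $(gg')(\xi)=\sum_\eta g_\eta(\xi)g'(\xi+\eta)$. The formula $f(\xi)_{\mu\nu}=g_{\nu-\mu}(\xi+\mu)$ identifies this algebra with the mapping torus
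\begin{equation}\label{eq:torus}
\mathcal T=\{f\in C^\infty(\mathfrak t^*,D^\infty):\ f(\xi+\eta)=e^{-\eta}\cdot f(\xi)\text{ for }\eta\in P_F\}.
\end{equation}
Hence $\HP_\bullet(B^\infty\rtimes F)\cong\HP_{\bullet+r}(\mathcal T)$.

The formula
\[
f_0\otimes\cdots\otimes f_k\mapsto\frac1{k!}\Tr(f_0\,df_1\cdots df_k)
\]
maps the mixed complex of $\mathcal T$ to the de Rham complex of $\mathfrak t^*/P_F$ with coefficients in the local system $M^\infty$. Over a closed box in the torus, this map induces an isomorphism on periodic homology, by diffotopy invariance and Theorem \ref{thm:HH}. Cover each circle factor by two overlapping closed arcs. The restriction maps have continuous linear sections, so Mayer--Vietoris applies, one factor at a time. The map is therefore an isomorphism over the whole torus.

Poincar\'e duality for the torus and the freeness of $R(T)$ over $R(G)$ now give
\[
\HP_\bullet(B^\infty\rtimes F)\cong H_\bullet(P_F;M^\infty)\cong\bigoplus_{t\in F}\Tor_\bullet^{R(G)}\big(C^\infty(K)^K,\C_t\big),
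\]
where $\C_t$ is the module given by evaluation at $t$.

The rest is classical. The elements of $K$ that are conjugate to $t$ in $G$ form finitely many $K$-classes. If $k$ runs through their representatives, then $X^t\cong\coprod_kK_k\backslash G_k$, where the subscripts denote centralisers. The groups $G_k$ are connected, because $G$ is simply connected.

Let $\chi_i$ be the fundamental characters. The function $\sum_i|\chi_i-\chi_i(t)|^2$ lies in $R(G)$ and annihilates $\C_t$. On $K$ it is real analytic and vanishes exactly on the classes of the $k$. By the \L ojasiewicz inequality it acts invertibly on the class functions that are flat along these classes. That submodule therefore has vanishing $\Tor$.

By the slice theorem and Borel's lemma, the quotient is the sum of the rings $\widehat S(\mathfrak k_k^*)^{K_k}$ of invariant formal power series. The completion of $R(G)$ at $k$ is $\widehat S(\mathfrak g_k^*)^{G_k}$. Since $S(\mathfrak k_k^*)^{K_k}$ is a finite graded module over $S(\mathfrak g_k^*)^{G_k}$, the completions can be omitted. So the class of $k$ contributes
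\[
\Tor_\bullet^{S(\mathfrak g_k^*)^{G_k}}\big(S(\mathfrak k_k^*)^{K_k},\C\big).
\]
By Cartan's theorem \cite{Ca} this is $H^\bullet_{\mathrm{dR}}(K_k\backslash G_k)$, with matching parity. If $K_k$ is disconnected, one applies that theorem to the identity component and takes invariants.
\end{proof}

\begin{corollary}\label{cor:rieffel}
$C^\infty(G_q)$ is closed under holomorphic functional calculus in $C(G_q)$, the comultiplication maps it continuously to $C^\infty(G_q)\hot C^\infty(G_q)$, and
\[
K_\bullet(C(G_q))\otimes\C\xrightarrow[\ \cong\ ]{\mathrm{ch}}\HP_\bullet(C^\infty(G_q))\cong H^\bullet_{\mathrm{dR}}(G).
\]
\end{corollary}

\begin{proof}
For $B=\OO$ the counit identifies $\Mor_B(V,V')$ with $\Hom(V,V')$. So $\OO$ has type $\{e\}$, and Theorem \ref{thm:derham} applies. The comultiplication maps $\OO_n$ to $\OO_n\otimes\OO_n$, contractively for the minimal tensor norm. It is therefore tempered, and we apply Lemma \ref{lem:basis}.

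It remains to treat the Chern character. The projection $E_{00}$ is full in $D$, since $E_{\mu\mu}=\sum_i(u_{ij}E_{0\mu})^*(u_{ij}E_{0\mu})$ when $\eta_j=\mu$. By Lemma \ref{lem:calculus} for the unitisation, $K_\bullet(D^\infty)=K_\bullet(C(G_q/T))$. This is $\Z^{|W|}$ in degree zero and $0$ in degree one, where $W$ is the Weyl group \cite{NT2}. On the other hand, $M^\infty=\C\otimes_{R(G)}R(T)$ has dimension $|W|$, and is spanned by the elements $\Tr(E_{\mu\mu})=1\otimes e^\mu$. Thus the complexified Chern character is bijective for $D^\infty$. It is bijective for \eqref{eq:torus} by Mayer--Vietoris, and for $C^\infty(G_q)$ by the Connes--Thom isomorphism.
\end{proof}

\section{Application to strict deformation quantisation}\label{sec:quant}

We now let $q=e^{-\hbar}$ vary in an interval $[q_0,1]$ with $q_0>0$. The modules $V_\lambda$ can be realised on fixed Hilbert spaces, with fixed weight spaces, so that they depend continuously on $q$. This identifies $\OO(G_q)$ with $\OO(G)$ as a coalgebra. The product, the involution and the $C^*$-norm then depend continuously on $q$ \cite{NT1}.

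\begin{definition}
An \emph{equivariant quantisation} of $X=K\backslash G$ is a family of products and involutions on the comodule $\OO(X)$, continuous in $q$ and classical at $q=1$, which make it a quantum homogeneous space $B(q)$ of $G_q$. It is \emph{embedded} if there is a continuous family of equivariant unital $*$-embeddings $B(q)\to\OO(G_q)$ which is the inclusion at $q=1$.
\end{definition}

\begin{proposition}\label{prop:type}
In an equivariant quantisation of $K\backslash G$, every $B(q)$ has type $K$.
\end{proposition}

\begin{proof}
By \eqref{eq:mor}, $\Mor_{B(q)}(V,V')$ is the space of comodule maps $\overline{V'}\otimes V\to B(q)$. Its dimension does not depend on $q$, because the fusion rules and the multiplicities do not. It is defined by linear equations that are continuous in $q$, so these spaces form a vector bundle over $[q_0,1]$.

Thus $\End_{B(q)}(V)$ is a continuous family of semisimple algebras of constant finite dimension. Such a family is locally trivial, so minimal idempotents extend continuously, uniquely up to equivalence. The resulting bijections of simple objects are compatible with the inclusions $V\subset V\oplus V'$ and with $y\mapsto1_U\otimes y$, since these operations are continuous. At $q=1$ the category is that of representations of $K$.
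\end{proof}

Recall from \cite{R2} that a strict deformation quantisation consists of products $\times_\hbar$, involutions and $C^*$-norms on a dense Poisson algebra of functions. The completions must form a continuous field, and
\[
\big\|(f\times_\hbar g-g\times_\hbar f)/i\hbar-\{f,g\}\big\|_\hbar\to0.
\]
It is \emph{flabby} if the algebra contains all compactly supported smooth functions. The quantisations of $SU(n)$ by Sheu and Nagy discussed in \cite{R2} are not flabby. We normalise the standard Poisson--Lie bracket on $G$ as the limit of the commutator in $\OO(G_q)$ divided by $i\hbar$. If $X$ has an embedded quantisation, this limit preserves $\OO(X)$, so the bracket descends to $X$.

\begin{theorem}\label{thm:quant}
For every equivariant quantisation of $X$ and every finite subgroup $F\subset T$, the homology $\HP_\bullet(B(q)^\infty\rtimes F)$ is independent of $q\in[q_0,1]$. If the quantisation is embedded, there is a $T$-equivariant flabby strict deformation quantisation of $X$ with
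\[
(C^\infty(X),\times_\hbar)\cong B(q)^\infty
\]
as Fr\'echet $*$-algebras. Its product is continuous in $\hbar$ for the topology of $C^\infty(X)$.
\end{theorem}

\begin{proof}
For $q<1$ we apply Proposition \ref{prop:type} and Theorem \ref{thm:derham}. For $q=1$ the homology is $\bigoplus_tH^\bullet_{\mathrm{dR}}(X^t)^F$ by \cite{BC}. The group $F$ acts trivially on each summand, since it acts through the connected group $T$. This proves the first assertion.

In the embedded case the norms are continuous in $q$. Choose continuous bases of the $B(q)$ by Lemma \ref{lem:basis}. If we average the Hilbert norms in its proof over $T$, we can take bases of weight vectors. Matching these bases gives $T$-equivariant isomorphisms $\OO(X)\to B(q)$. They and their inverses are tempered, uniformly in $q$. Transport the structure of $B(q)^\infty$ to $C^\infty(X)$ along them. The products, involutions and norms are then equicontinuous. They depend continuously on $\hbar$ on the dense subspace $\OO(X)$, and hence everywhere.

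For the commutator condition we claim that, uniformly in $q$ and for $n\geq2$,
\begin{equation}\label{eq:comm}
\|ab-ba\|\le\hbar n^C\|a\|\,\|b\|,\qquad a,b\in\OO(G_q)_n.
\end{equation}
This is trivial if $\hbar n^2\ge1$. Otherwise the numbers $\omega_j^{\pm1}$ in \eqref{eq:orth} are bounded, so the coordinates of $a$ in the basis $u^\kappa_{ij}$ are at most $n^C\|a\|$, and likewise for $b$. For $|\kappa|,|\kappa'|\le n$, the $R$-matrix on $V_\kappa\otimes V_{\kappa'}$ is a restriction of a product of $O(n^2)$ $R$-matrices of fundamental modules. Hence $\|R-1\|\le C\hbar n^2$. The relation $Ru^\kappa_{13}u^{\kappa'}_{23}=u^{\kappa'}_{23}u^\kappa_{13}R$ now gives \eqref{eq:comm}.

By \eqref{eq:comm}, the bilinear maps $(f\times_\hbar g-g\times_\hbar f)/i\hbar$ are equicontinuous on $C^\infty(X)$. They converge to $\{f,g\}$ on $\OO(X)$, and therefore on all of $C^\infty(X)$.
\end{proof}

\begin{example}
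For $X=G$, Theorem \ref{thm:quant} realises $G_q$ as a flabby strict deformation quantisation of the Poisson--Lie group $G$, with constant periodic cyclic homology. For $G=SU(n)$, both $\HP_0$ and $\HP_1$ have dimension $2^{n-2}$.
\end{example}

\begin{example}
Let $K$ be the Levi subgroup defined by a set of simple roots. The quantum flag manifolds $K_q\backslash G_q$ form an embedded quantisation. Their smooth algebras have $\HP_0=\C^{|W|/|W_K|}$ and $\HP_1=0$.
\end{example}

\begin{example}
Let $K$ be the fixed point group of an involution of $G$. The quantum symmetric space is spanned by the matrix coefficients with one vector invariant under a $*$-invariant Letzter coideal. By the quantum Cartan--Helgason theorem, the spaces of invariant vectors have their classical dimensions; see \cite{Le}, and \cite{DM} for the $C^*$-algebraic setting. For parameters that vary continuously and specialise to $K$, they therefore define an embedded quantisation. For instance, the smooth quantum $Sp(n)\backslash SU(2n)$, $n\ge2$, has $\HP_0\cong\HP_1\cong\C^{2^{n-2}}$.
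\end{example}

\appendix

\section{Proofs of the lemmas on smooth completions}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:basis}]
Let $d_j=\dim E_{n_j}$. By John's theorem there is a Hilbert norm on $E_{n_j}$ with
\[
\|x\|\le|x|_j\le2d_j^{1/2}\|x\|.
\]
This condition is convex in the inner product, and can be met with strict inequalities. In a family, a partition of unity therefore gives a continuous choice.

Take an orthonormal basis of the $|\cdot|_j$-orthogonal complement of $E_{n_{j-1}}$ in $E_{n_j}$, and call it the $j$-th block. For $j=0$ use all of $E_{n_0}$. If $x\in E_{n_j}$, then its coordinates in the $j$-th block and the norm of its projection to $E_{n_{j-1}}$ are at most $2d_j^{1/2}\|x\|$. We iterate this. Since $\prod_{i\le j}n_i\le n_j^2$, all coordinates are at most $n_j^C\|x\|$.

For each $n\ge2$ there is $j$ with $n\le n_j\le n^2$. So the coordinates identify $E^\infty$ with the space of sequences that are summable against every power of the weight which equals $n_j$ on the $j$-th block. This space is nuclear, because $d_j\le n_j^C$. The statement on tensor products holds for such weighted $\ell^1$-spaces, and tensor products of tempered maps are tempered.
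\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:calculus}]
Submultiplicativity follows from $1+n+m\le(1+n)(1+m)$. Let $x\in E^\infty$ with $\|x\|<1$, and choose $x_n\in E_n$ with $\|x-x_n\|=O(n^{-\infty})$. Then $\sum_{k\le n}x_n^k\in E_{n^2}$ approximates $(1-x)^{-1}$ up to $O(n^{-\infty})$. Thus $(1-x)^{-1}\in E^\infty$. By density, $E^\infty$ is inverse closed and has an open group of invertible elements. Inversion is continuous in it, so the Cauchy integrals converge in $E^\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
Let $\partial'c=0$. Choose $c_n\in E_n$ with $c-c_n=O(n^{-\infty})$ in every norm of $E^\infty$. Then $\partial'c_n=O(n^{-\infty})$. Take $k_0$ large and $k_{j+1}=k_j^L$, where $L\ge2$ is so large that $\partial$ maps $E'_{k_j^C}$ into $E_{k_{j+1}}$.

Inductively put $r_j=c_{k_j}-\partial(x_0+\cdots+x_{j-1})\in E_{k_j}$, and let $x_j$ be the element that the hypothesis assigns to $r_j$. As $\partial'r_j=\partial'c_{k_j}$,
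\[
\|r_{j+1}\|\le\|c_{k_{j+1}}-c_{k_j}\|+k_j^C\|\partial'c_{k_j}\|+\vartheta_{k_j}\|r_j\|.
\]
This shows first that the $r_j$ are bounded, and then that $\|r_{j+1}\|=O(k_j^{-\infty})=O(k_{j+1}^{-\infty})$. Hence $\|x_j\|=O(k_j^{-\infty})$. The series $\sum x_j$ therefore converges in $E'^\infty$, and its boundary is $c$.
\end{proof}

\end{document}
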